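\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\ox}{\otimes}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\ze}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\cg}{\equiv}
\newcommand{\ol}{\overline}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A criterion for products of beta and gamma elements]{A criterion for the non-triviality of products of beta and gamma elements in the first Smith-Toda spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We determine exactly which products $\ol\ga''_{sp^r/j}\ol\be_t$ are non-zero in the Adams-Novikov $E_2$-term of the $E(3)$-localized Smith-Toda spectrum $L_3V(1)$, assuming $sp^r\ne3$ if $p=3$. For $V(1)$ itself, the condition is always sufficient, and it is necessary for all but finitely many $s$. This sharpens a theorem of K.~Shimomura and M.~Shimomura, and gives non-zero products in each family that their theorem leaves out. For $p\ge7$, the criterion holds in the homotopy groups of $L_3V(1)$.
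\end{abstract}
\maketitle

\section{Introduction}

Fix an odd prime $p$, and put $q=2p-2$. The Smith-Toda spectrum $V(1)$ is the cofiber of the Adams self-map of the mod $p$ Moore spectrum. Its Brown-Peterson homology is $BP_*/I_2$, where $BP_*=\mathbb Z_{(p)}[v_1,v_2,\dots]$ on Hazewinkel's generators and $I_k=(p,v_1,\dots,v_{k-1})$. Let $L_3$ denote localization at the Johnson-Wilson spectrum $E(3)$. The Adams-Novikov spectral sequences for $\pi_*(V(1))$ and $\pi_*(L_3V(1))$ start from
\[
E_2^*(V(1))=H^*BP_*/I_2\quad\text{and}\quad E_2^*(L_3V(1))=H^*E(3)_*/I_2,
\]
where $H^*$ stands for Ext over $BP_*(BP)$ and over $E(3)_*(E(3))$, respectively. The first algebra maps to the second.

For $t\ge1$, the beta element $\ol\be_t\in H^2BP_*$ is the image of $v_2^t\in H^0BP_*/I_2$ under the connecting homomorphisms for $v_1$ and $p$. We always write a positive integer $n$ as
\[
n=sp^r\quad\text{with } p\nmid s.
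\]
For $1\le j\le p^r$, the gamma element $\ol\ga''_{n/j}\in E_2^1(V(1))$ is the image of $v_3^n\in H^0BP_*/(p,v_1,v_2^j)$ under the connecting homomorphism for $v_2^j$.

We need the following sets of pairs $(s,r)$, in which $m$ runs over positive integers:
\begin{align*}
X_1&=\{(mp-1,r)\mid r\text{ odd}\},\\
X_2&=\{(mp-1,r)\mid r\ge3\text{ odd},\ p\nmid m\},\\
X&=\{(mp^2-p-1,r)\mid r\text{ even},\ p\nmid m\}\\
&\qquad\cup\{(mp-2,r)\mid r\ge3\text{ odd},\ p\nmid m(m+1)\}.
\end{align*}
Put $X_3=X$ if $p\ge5$, and $X_3=\{(s,r)\in X\mid r=0\}$ if $p=3$. We call $(s,r)$ \emph{small} if it lies in $X_1$ with $s=p-1$, or in $X_3$ with $s<p^2+3p$. For odd $r$, put
\[
c_r=\begin{cases}2&r=1,\\ (p^2+p+1)p^{r-3}&r\ge5,\ p=3,\\ (p^2+p+1)p^{r-3}-1&\text{otherwise,}\end{cases}
\qquad
c'_r=\begin{cases}p^3-p^2+1&r=3,\\ p^r-p^{r-3}&r\ge5.\end{cases}
\]
For $t$ prime to $p$, we define an integer $N_t(s,r)$. If $t\cg1$ mod $p$, it is $c_r+1$ for $(s,r)\in X_1$, and $1$ for the other pairs. If $t\not\cg1$ mod $p$, then
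\[
N_t(s,r)=\begin{cases}
c_r+1&(s,r)\in X_2,\ t\not\cg-1\bmod p,\\
c'_r&(s,r)\in X_2,\ t\cg-1\bmod p,\\
1&(s,r)\in X_3,\\
0&\text{otherwise.}
\end{cases}
\]
We can now state the main theorem.

\begin{theorem}\label{main}
Let $p$ be an odd prime, $n=sp^r$ with $(p,n)\ne(3,3)$, $1\le j\le p^r$ and $t\ge1$. Then $\ol\ga''_{n/j}\ol\be_t\ne0$ in $E_2^3(L_3V(1))$ if and only if
\begin{equation}\label{crit}
p\nmid t\quad\text{and}\quad j\ge t-1+N_t(s,r).
\end{equation}
In $E_2^3(V(1))$, the product is non-zero whenever \eqref{crit} holds, and the converse is true if $(s,r)$ is not small.
\end{theorem}

The closest earlier result is that of K.~Shimomura and M.~Shimomura \cite[Th.~1.8]{ss}. They prove $\ol\ga''_{n/j}\ol\be_1\ne0$ outside $X_1\cup(X\setminus X_3)$ and $\ol\ga''_{n/j}\ol\be_2\ne0$ outside $X_2\cup X_3$ in $E_2^3(V(1))$, and note the consequences for $\ol\be_t$. This covers $(p,n)=(3,3)$. Their proof reduces to $j=1$, and gives no information on the excluded pairs. For those pairs, the cases $t=1,2$ of Theorem \ref{main} give the following non-zero products:
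\begin{itemize}
\item $\ol\ga''_{n/j}\ol\be_1$ on $X_1$ for $j>c_r$, and on $X\setminus X_3$ (where $p=3$) for every $j$;
\item $\ol\ga''_{n/j}\ol\be_2$ on $X_3$ for $j\ge2$, and on $X_2$ for $j>N_2(s,r)$.
\end{itemize}
In particular, $\ol\ga''_{sp^r/p^r}\ol\be_1$ and $\ol\ga''_{sp^r/p^r}\ol\be_2$ are non-zero for all $s$ and all $r\ge1$.

The converse for $V(1)$ does fail at some small pairs.

\begin{theorem}\label{small}
Let $n=(p-1)p^r$ with $r\ge3$ odd. If $t\not\cg0,1$ mod $p$ and $t\le j\le p^r$, then $\ol\ga''_{n/j}\ol\be_t\ne0$ in $E_2^3(V(1))$.
\end{theorem}

We do not decide every product in $E_2^3(V(1))$. The undecided ones vanish $E(3)$-locally, have $(s,r)$ small, and satisfy either $j=t-1$, or $s=p-1$ and $t\cg1$ mod $p$.

Both $E_2$-terms lie in internal degrees divisible by $q$, so no differential hits the third line. Now let $p\ge7$. Then $\ol\be_t$ detects L.~Smith's element $\be_t\in\pi_*(S)$. Morava's vanishing theorem \cite[6.2.10]{r} at heights two and three shows that $E_2^k(L_3V(1))=0$ for $k>10$. As $q\ge12$, this spectral sequence collapses, and each stem occupies a single filtration.

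\begin{corollary}
For $p\ge7$, the class $\ol\ga''_{n/j}$ detects a unique element $\ga''_{n/j}\in\pi_*(L_3V(1))$, and $\ga''_{n/j}\be_t\ne0$ if and only if \eqref{crit} holds.
\end{corollary}

For $p\ge7$ and $p\mid n$, the class $\ol\ga''_{n/2}$ detects an element $\ga''_{n/2}\in\pi_*(V(1))$ by a theorem of Oka (see \cite[\S1]{ss}).

\begin{corollary}
Let $p\ge7$ and $r\ge1$. Then $\ga''_{sp^r/2}\be_2\ne0$ in $\pi_*(V(1))$ if $(s,r)\notin X_2$ or $s=p-1$. For $s=p-1$ and odd $r\ge3$, this essential element maps to zero in $\pi_*(L_3V(1))$.
\end{corollary}

Our proofs use the computation of $H^1M^1_2$, due to \cite{s} for $p\ge5$ and to \cite{ss} in the form we quote. We add three things to it. The first is a derivation of degree $-1$ on the $E_2$-terms, which reduces certain products on the third line to products on the second. It comes from the automorphism $[1+p]$ of a formal group law, and is a global form of the familiar action of the center of the Morava stabilizer group (see, e.g., \cite[Prop.~10]{pv}). The second is the computation of the first non-zero multiple in each family where $\ol\ga''_{n/1}$ kills a beta element. For $\ol\be_1$, it rests on a Bockstein of a $p$-th power, an operation used in a similar setting by Kato and Shimomura \cite{ks}. The third is that a coefficient of $\ze_3$, left undetermined in \cite[Lemma 5.1]{ss}, is non-zero.

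Section two describes the classes of $H^*M^0_3$ that lift to $E_2^*(L_3V(1))$. In section three, we construct the derivation and deduce the two theorems from Lemma \ref{key}. Sections four and five supply the cochains and the elements $x_i$ with which we prove that lemma in section six.

\section{Lifting classes of $H^*M^0_3$}

From now on, we write $v=v_2$, $x=v_3$ and $e=p^2+p+1$, and measure internal degrees in units of $q$. Thus $|v|=p+1$ and $|x|=e$. Let $R$ be one of
\[
A=BP_*/I_2\quad\text{and}\quad E=E(3)_*/I_2=\F_p[v,x^{\pm1}],
\]
and let $\Gamma$ be $BP_*(BP)/I_2$ or $E(3)_*(E(3))/I_2$ accordingly. The cobar complex $\Om^*R$ is the tensor algebra of the $R$-bimodule $\Gamma$, and has no $v$-torsion. Its differential is the derivation with $da=\ol a-a$ for $a\in R$, where $\ol a=\eta_R(a)$, and $dy=1\ox y-\Delta y+y\ox1$ for $y\in\Gamma$.

For $\alpha\in H^*(R/v^k)$ and $1\le j\le k$, let $\pa_j\alpha\in H^{*+1}R$ be the image of $\alpha$ mod $v^j$ under the connecting homomorphism for $v^j$. Put $\pa_j=0$ for $j\le0$. Then
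\begin{equation}\label{rules}
v\,\pa_j\alpha=\pa_j(v\alpha)=\pa_{j-1}\alpha\quad\text{and}\quad\pa_j(\alpha\rho)=(\pa_j\alpha)\rho\quad(\rho\in H^*R).
\end{equation}
We abbreviate $\ol\ga''_{n/j}=\pa_j(x^n)$ to $\ga_{n/j}$. A class $\alpha\in H^*(R/v)$ \emph{lifts to $R$} if it is the reduction of a class of $H^*R$, that is, if $\pa_1\alpha=0$.

For $i\ge0$, the classes $h_i,g_i,k_i,b_i\in H^*A$ are represented by $t_1^{p^i}$ and
\begin{gather*}
G_i=t_1^{p^i}\ox t_2^{p^i}+\tfrac12t_1^{2p^i}\ox t_1^{p^{i+1}},\qquad
K_i=t_2^{p^i}\ox t_1^{p^{i+1}}+\tfrac12t_1^{p^i}\ox t_1^{2p^{i+1}},\\
b_{1,i}=\sum_{k=1}^{p-1}\frac1p\binom pk t_1^{kp^i}\ox t_1^{(p-k)p^i}.
\end{gather*}
By change of rings \cite[Th.~3.1]{hs}, the cohomologies of $E/v$, $v^{-1}E$ and $E/v^\infty$ are those of the monochromatic comodules $M^0_3$, $M^0_2$ and $M^1_2$ of \cite{mrw}. We use the following results of Ravenel (\cite[\S6.3]{r}; see also \cite[(2.3), (3.8)]{ss}):
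\begin{align*}
H^1M^0_3&=\F_p[x^{\pm1}]\{h_0,h_1,h_2,\ze_3\},\qquad |\ze_3|=0,\\
H^2M^0_3&=\F_p[x^{\pm1}]\{g_i,k_i,b_i,h_i\ze_3\mid i=0,1,2\}.
\end{align*}
Over $\F_p[v^{\pm1}]$, the rank of $H^1M^0_2$ is $3$, and that of $H^2M^0_2$ is $4$ for $p\ge5$ and $5$ for $p=3$.

Let $\de_k\colon H^kM^1_2\to H^{k+1}M^0_3$ be the connecting homomorphism of $0\to M^0_3\to M^1_2\xrightarrow{v}M^1_2\to0$. By \cite[Th.~5.10, (5.18)]{mrw}, a basis of $\im\de_0$ is given by
\begin{equation}\label{im0}
x^{m-1}h_2,\quad x^{(mp-1)p^{2k}}h_0,\quad x^{(mp-1)p^{2k+1}}h_1\qquad(m\in\mathbb Z,\ p\nmid m,\ k\ge0).
\end{equation}
The part of the computation of $H^1M^1_2$ that we need is the following.

\begin{theorem}[{\cite[Th.~2.8, Lemma 3.4, (3.5)]{ss}}]\label{im1}
The image of $\de_1$ has a homogeneous basis whose members with exponent $n\ge0$ of $x$ are of two kinds. For each $(s,r)\in X\setminus X_3$, there is one linear combination of $x^nb_0$ and $x^nh_1\ze_3$. The others are monomials $x^ng_i$, $x^nk_i$, $x^nb_i$ and $x^nh_i\ze_3$. None of $g_0,k_0,b_0,b_1$ is among these monomials, and for $n=sp^r>0$:
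\begin{itemize}
\item $x^nk_0$ occurs only for $(s,r)\in X_2\cup X_3$;
\item $x^nb_0$ and $x^nh_1\ze_3$ occur only for $(s,r)\in X_1$;
\item $x^nk_1$ occurs only for $n\not\cg-1,-2$ mod $p$;
\item $x^nb_1$ with $r=1$ occurs only for $s\cg1$ or $\pm(p+1)$ mod $p^2$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{nolift}
Let $n=sp^r>0$ and $(p,n)\ne(3,3)$.
\begin{enumerate}
\item If $r\ge1$ and $(s,r)\notin X_1$, then $x^nh_1$ does not lift to $E$.
\item If $(s,r)\notin X_2\cup X_3$, then $x^nk_0$ does not lift to $E$.
\item If $n>1$ and $n\cg-2$ mod $p$, then $x^nk_1$ does not lift to $E$. If $n\cg p-p^2$ mod $p^3$, then $x^nb_1$ does not lift to $E$.
\item Let $(s,r)\notin X_1$. The classes in the span of $x^nb_0$ and $x^nh_1\ze_3$ that lift to $E$ form a line if $(s,r)\in X\setminus X_3$, and are zero otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L^k\subset H^kM^0_3$ consist of the classes that lift, and let $F\subset H^kM^0_2$ be $H^kE$ modulo $v$-torsion. The reductions of the $v$-torsion classes make up $\im\de_{k-1}$, so $L^k/\im\de_{k-1}\cong F/vF$. Homogeneous elements of $F$ that are independent in $F/vF$ are independent over $\F_p[v]$. Hence $\dim F/vF$ is at most the rank of $H^kM^0_2$.

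The classes $h_0$ and $h_1$ lift, and so does $xh_1$, by the cocycle $z$ of \eqref{z}. They are independent modulo $\im\de_0$, so they span $L^1/\im\de_0$. Now (1) follows from \eqref{im0}. For $p\ge5$, the same argument gives
\begin{equation}\label{L2}
L^2=\im\de_1\oplus\F_p\{g_0,k_0,b_0,b_1\},
\end{equation}
and (2)--(4) follow from Theorem \ref{im1}.

Let $p=3$ and $k=2$. The four classes in \eqref{L2} have odd degrees, and $F$ has a non-zero element of degree $54$ by Lemma \ref{54} below. So the odd part of $F$ has rank four, and the even part has rank one. Therefore \eqref{L2} holds in every degree not of the form $54-4l$ with $l\ge0$. For $n>0$, the degrees $13n+3$ and $13n+7$ of $x^nb_0$ and $x^nk_0$ have this form only if $n=3$. The degrees $13n+21$ and $13n+9$ of $x^nk_1$ and $x^nb_1$ have it only if $n=1$. The hypotheses exclude these cases.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{small}}

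\subsection{A derivation on $H^*R$}

\begin{lemma}\label{der}
The algebra $H^*R$ has a derivation $\iota\colon H^kR\to H^{k-1}R$ with
\[
\iota(v)=0,\quad\iota(\ga_{n/j})=0,\quad\iota(b_0)=0\quad\text{and}\quad\iota(k_0)=vh_1.
\]
\end{lemma}

\begin{proof}
The formal group law $G$ over $A$ has the strict automorphism
\[
[1+p](T)=T+_Gv_2T^{p^2}+_Gv_3T^{p^3}+_G\cdots.
\]
It defines a ring map $\sigma\colon\Gamma\to R$ with $\sigma\eta_L=\sigma\eta_R=\mathrm{id}$, $\sigma(t_1)=0$ and $\sigma(t_i)=v_i$ for $i\ge2$, first for $R=A$ and then for $R=E$ by base change. Since $[1+p]$ commutes with every isomorphism of formal group laws, $(\sigma\ox1)\Delta=(1\ox\sigma)\Delta$.

Being a bimodule map, $\sigma$ extends to a graded derivation $\iota$ of $\Om^*R$ of degree $-1$. For $a\in R$, we have $\iota da=0$. For $y\in\Gamma$, we have $\iota\Delta y=0$, and so
\[
\iota dy=(y-\eta_R\sigma y)+(\eta_L\sigma y-y)=-d\iota y.
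\]
The derivation $d\iota+\iota d$ thus vanishes on generators, and $\iota$ passes to cohomology. Finally, $\iota(v^{-j}dx^n)=0$ as $R$ has no $v$-torsion, and $\iota b_{1,0}=0$ and $\iota K_0=vt_1^p$ by the values of $\sigma$.
\end{proof}

\begin{corollary}\label{dercor}
Let $\rho=\lambda k_0+\lambda'vb_0$ with $\lambda,\lambda'\in\F_p$ and $\lambda\ne0$. If $x^nh_1$ does not lift to $R$, then $\ga_{n/j}\rho\ne0$ in $H^3R$ for $2\le j\le p^r$.
\end{corollary}

\begin{proof}
We have $v^{j-2}\iota(\ga_{n/j}\rho)=-\lambda v^{j-1}\ga_{n/j}h_1=-\lambda\pa_1(x^nh_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $\ka=2k_0+vb_0\in H^2A$. The next lemma is proved in section six.

\begin{lemma}\label{key}
Let $n=sp^r>0$. If $R=A$, assume that $(s,r)$ is not small.
\begin{enumerate}
\item Let $(s,r)\in X_1$. Then $\ga_{n/c_r}b_0=0$ in $H^3R$. In $H^3E$, up to a unit,
\[
\ga_{n/c_r+1}b_0=\begin{cases}
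\pa_1(x^{n-2}k_1)&r=1,\\
\pa_1(x^{n'}(b_0+\lambda h_1\ze_3))&r\ge5,\ p=3,\\
\pa_1(x^{n'}k_0)&\text{otherwise,}
\end{cases}
\]
where $n'=(sp^3-p-1)p^{r-3}$ and $\lambda\in\F_3$.
\item Let $(s,r)\in X_2$. Then, in $H^3R$, we have $\ga_{n/c'_r}\ka=0$ and
\[
\ga_{n/c'_r+1}\ka=\begin{cases}-\pa_1(x^{n-p^2+p}b_1)&r=3,\\ -2\pa_1(x^{n''}k_0)&r\ge5,\end{cases}
\]
where $n''=(sp^3-p^2+1)p^{r-3}$.
\item If $(s,r)\in X_3$, then $x^nk_0$ lifts to $R$.
\item If $(s,r)\in X\setminus X_3$, then $x^n(b_0+\lambda h_1\ze_3)$ lifts to $E$ for some $\lambda\ne0$.
\end{enumerate}
\end{lemma}

The pairs belonging to $n'$ and $n''$ lie outside $X_1\cup X$. Indeed, $r-3$ is even, and neither $sp^3-p-1$ nor $sp^3-p^2+1$ is of the form $mp^2-p-1$ with $p\nmid m$. So Proposition \ref{nolift} shows that, in $H^3E$,
\begin{equation}\label{nz}
\ga_{n/c_r+1}b_0\ne0\ \text{ on }X_1\quad\text{and}\quad\ga_{n/c'_r+1}\ka\ne0\ \text{ on }X_2.
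\end{equation}

Since $\eta_R(v_2)\cg v_2+v_1t_1^p+pt_2$ mod $I_2^3$, the cocycle $v_1^{-1}d(v^t)$ is congruent to $tv^{t-1}t_1^p+\binom t2v_1v^{t-2}t_1^{2p}$ mod $(p,v_1^2)$. Applying $p^{-1}d$ gives the known formula (cf.\ \cite[Lemma 4.4]{os})
\[
\ol\be_t=t(t-1)v^{t-2}k_0-tv^{t-1}b_0\in H^2A.
\]
This is zero if $p\mid t$. In the other cases, we prove the non-triviality in $H^3E$, which implies it in $H^3A$, and the triviality in $H^3R$ for $R$ as in Lemma \ref{key}. By \eqref{rules}, it suffices to find the least $j$ for which the product is non-zero.

Let $t\cg1$ mod $p$. Then $\ga_{n/j}\ol\be_t=-\ga_{n/j-t+1}b_0$. On $X_1$, the theorem follows from Lemma \ref{key}(1) and \eqref{nz}. Outside $X_1$, the class $x^nb_0$ does not lift to $E$, by Proposition \ref{nolift}(4) and Lemma \ref{key}(4). Hence $\ga_{n/1}b_0\ne0$, as required.

Let $t\not\cg0,1$ mod $p$. Then
\begin{equation}\label{rho}
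\ga_{n/j}\ol\be_t=\ga_{n/l}\,\rho\quad\text{for}\quad l=j-t+2,\quad\rho=\tbinom t2\ka-\tbinom{t+1}2vb_0,
\end{equation}
and \eqref{crit} says that $l>N_t(s,r)$. Note that $\ga_{n/1}\rho=t(t-1)\pa_1(x^nk_0)$. Outside $X_2\cup X_3$, this is non-zero by Proposition \ref{nolift}(2). On $X_3$, it is zero by Lemma \ref{key}(3). Since $X_3\cap X_1=\emptyset$, Proposition \ref{nolift}(1) and Corollary \ref{dercor} give $\ga_{n/l}\rho\ne0$ there for $l\ge2$.

On $X_2$, Lemma \ref{key} and \eqref{nz} show that $\ga_{n/l}\ka=0$ exactly for $l\le c'_r$, and that $\ga_{n/l}vb_0=0$ exactly for $l\le c_r+1$. If $t\cg-1$, then $\rho=\ka$, and we are done. Otherwise, both coefficients of $\rho$ are units. As $c_r+2\le c'_r$, we get $\ga_{n/c_r+1}\rho=0$ and $\ga_{n/c_r+2}\rho\ne0$. \qed

\subsection{Proof of Theorem \ref{small}}

By \eqref{rho} and Corollary \ref{dercor}, it suffices to show that $x^nh_1$ does not lift to $A$. Suppose that $\alpha\in H^1A$ is a lift. The classes $h_0$, $h_1$ and $[z]$ form a basis of $H^1M^0_2$, and have smaller degrees than $\alpha$. After subtracting their multiples by positive powers of $v$, we may therefore assume that $\alpha$ is $v$-torsion. Then $\alpha$ is the coboundary of an element $\varphi\in H^0(A/v^\infty)\subset H^0M^1_2$ with $\de_0\varphi=x^nh_1$. Here we regard $M^1_2$ as $x^{-1}A/v^\infty$.

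By \cite[Th.~5.10]{mrw}, $H^0M^1_2$ has a basis consisting of the $1/v^j$ and the $x_i^m/v^j$ with $p\nmid m$ and $1\le j\le a_i$, for the $x_i$ and $a_i$ of section five. By \cite[(5.18)]{mrw}, the element $x_{r+1}/v^{a_{r+1}}$ must occur in $\varphi$. The degree of $x_i/v^j$ lies strictly between $p^{i-1}e$ and $p^ie$, so every other basis element of the same degree has $m\ge2$. Such elements lie in $A/v^\infty$, by inspection for $i\le1$ and by Lemma \ref{wt} for $i\ge2$. On the other hand, $x_{r+1}$ contains the term $-v^{p^{r+1}}x^{-p^r}v_4^{p^r}$, and $a_{r+1}>p^{r+1}$. Hence $\varphi\notin A/v^\infty$, a contradiction. \qed

\section{Some cochains in the cobar complex $\Om^*A$}

The cochains $w$, $z$, $\om_1$ and $\om_2$ below are the cochains $w$, $z$, $\om_1$ and $\widetilde\om_2$ of \cite[\S4]{ss}, taken over $A$ instead of $E$. Put $\tau=t_1^{p+1}-t_2$. The structure formulas of $BP_*(BP)$ \cite[\S4.3]{r} give
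\begin{equation}\label{str}
\begin{aligned}
dx&=vt_1^{p^2}-v^pt_1,\qquad dv_4=xt_1^{p^3}+vt_2^{p^2}-t_1\ol x^p-v^{p^2}t_2,\\
dv_5&\cg v_4t_1^{p^4}+xt_2^{p^3}-t_1\ol v_4^p-x^{p^2}t_2\mod(v),\\
dv_5&\cg vt_3^{p^2}\mod(v^2,t_1,t_2),\\
dt_2&=-t_1\ox t_1^p,\qquad d\tau=-t_1^p\ox t_1,\\
dt_3&=-t_1\ox t_2^p-t_2\ox t_1^{p^2}+vb_{1,1},\\
d(t_1^pt_2)&=-t_1^p\ox t_2-\tau\ox t_1^p-2K_0.
\end{aligned}
\end{equation}
Let $\Phi$ be the $p$-th power map of the commutative ring $\Om^kA$. It commutes with $d$ and $\ox$. The cocycle $K'_i=\Phi^i(t_1^p\ox\tau+\frac12t_1^{2p}\ox t_1)$ also represents $k_i$, since $K'_0-K_0=d(t_1^pt_2-\frac12t_1^{2p+1})$.

Let $w\in\F_p[v,x,t_1]$ be the reduction of the integral polynomial
\[
\tfrac1p\bigl(x^p+v^pt_1^{p^3}-v^{p^2}t_1^p-(x+vt_1^{p^2}-v^pt_1)^p\bigr).
\]
In the cobar complex of $BP_*/I_2^2$, we have
\begin{equation}\label{int}
d(v^p)=0,\quad d(x^p)=v^pt_1^{p^3}-v^{p^2}t_1^p-pw\quad\text{and}\quad d(t_1^{p^{i+1}})=-pb_{1,i}.
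\end{equation}
From $dd(x^p)=0$ and the definition, we obtain
\begin{equation}\label{w}
dw=-v^pb_{1,2}+v^{p^2}b_{1,0},\qquad w\cg-vx^{p-1}t_1^{p^2}+\tfrac12v^2x^{p-2}t_1^{2p^2}\mod(v^3).
\end{equation}
Next, put
\begin{equation}\label{z}
z=xt_1^p+v\tau^p-v^pt_2=t_1^p\ol x-vt_2^p+v^p\tau\quad\text{and}\quad u=x^{p+1}-v^pv_4.
\end{equation}
By \eqref{str} and $d(x^{p+1})=\ol x^pdx+x\,d(x^p)$,
\begin{equation}\label{u}
dz=0,\qquad du=vz^p-v^{p^2}z,\qquad d(t_1^pz)=-t_1^p\ox z-z\ox t_1^p.
\end{equation}

\begin{lemma}\label{om}
Put $\Theta=z\ox t_1^p+v^p(2K_0+vb_{1,0})$,
\[
\om_1=t_2\ol x-vt_3+v^pt_1t_2\quad\text{and}\quad\om_2=t_1^p\ol u-vt_2^p\ol x^p+v^{p+1}(t_3^p+w)-v^{p^2+p}t_1^pt_2.
\]
Then $d\om_1=-t_1\ox z-v^2b_{1,1}-2v^pG_0$ and $d\om_2=v^{p^2}\Theta$.
\end{lemma}

\begin{proof}
The first formula follows from $dt_3$ together with
\begin{align*}
d(t_2\ol x)&=-t_1\ox(z+vt_2^p-v^p\tau)-t_2\ox dx,\\
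d(t_1t_2)&=-t_1\ox\tau-t_2\ox t_1-2G_0.
\end{align*}
For the second, we compute
\begin{align*}
d(t_1^p\ol u)&=v^{p^2}t_1^p\ox z-vt_1^p\ox(t_1^{p^2}\ol x^p-v^pt_2^{p^2}+v^{p^2}\tau^p),\\
d(-vt_2^p\ol x^p)&=vt_1^p\ox t_1^{p^2}\ol x^p+vt_2^p\ox(v^pt_1^{p^3}-v^{p^2}t_1^p),\\
d(v^{p+1}(t_3^p+w))&=-v^{p+1}(t_1^p\ox t_2^{p^2}+t_2^p\ox t_1^{p^3})+v^eb_{1,0}.
\end{align*}
By \eqref{z}, the sum is $v^{p^2}(z\ox t_1^p-v^p(\tau\ox t_1^p+t_1^p\ox t_2))+v^eb_{1,0}$. Now use the last line of \eqref{str}.
\end{proof}

\begin{lemma}\label{54}
For $p=3$, the map $H^2A\to H^2M^0_2$ is non-zero in degree $54$.
\end{lemma}

\begin{proof}
The cochain $Y=t_1\ox\om_1+\frac12t_1^2\ox z+v^3t_1^2\ox t_2$ has degree $18$. As $b_{1,0}=t_1\ox t_1^2+t_1^2\ox t_1$, Lemma \ref{om} gives
\[
dY=v^2t_1\ox b_{1,1}+v^3b_{1,0}\ox t_1^3.
\]
So $d(\Phi Y-v^9Y)$ is a cocycle for the Hopf algebroid $(\F_3[v,x],\F_3[v,x,t_1])$. Its class there is $v^6h_1b_2+v^9b_1h_2-v^{11}h_0b_1-v^{12}b_0h_1$. This is zero, because $dw$ and $dx$ give $v^3b_2=v^9b_0$ and $vh_2=v^3h_0$. Hence $\Xi=\Phi Y-v^9Y+Y'$ is a cocycle for some normalized cochain $Y'$ involving only $v$, $x$ and $t_1$.

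Setting $v=1$ and $v_i=0$ for $i\ge3$ turns $\Xi$ into an $\F_9$-valued cocycle on the height two stabilizer group, whose elements we write as $g=1+\sum t_i(g)S^i$ with $Sa=a^3S$ \cite[\S6.2]{r}. This cocycle is $t_1\ox t_3-t_1^3\ox t_3^3$ plus a normalized cochain in $t_1$ and $t_2$. Let $a$ be a primitive eighth root of unity. The elements $g=1+aS$ and $g'=1+(aS)^3=1+a^{13}S^3$ commute, and
\[
\Xi(g,g')-\Xi(g',g)=a^{14}-a^{42}=-2a^2\ne0.
\]
A coboundary is symmetric on commuting pairs. So $[\Xi]$ is not $v$-torsion.
\end{proof}

\section{The elements $x_i$ and the cochains $y_i$}

We work in $\widehat\Om^*=\lim_k\Om^*(x^{-1}A/v^k)$. Modulo $v^k$, this complex contains $\Om^*A/v^k$ and maps to $\Om^*E/v^k$. Its elements are series of terms $v^ax^bc$ with $a\ge0$, where $c$ is a monomial in $v_4,v_5,\dots$ and the $t_i$ of the various tensor factors. We say that a cochain has \emph{weight $\ge k$} if $a+b\ge k$ in all its terms. Lower bounds for weights add under products. They are preserved by $d$, because $\ol x/x-1$ is divisible by $v$ and has weight $\ge0$. Denominators are controlled by the following observation:
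\begin{equation}\label{conn}
\text{a cochain of weight $\ge k$ is congruent mod $(v^{k+1})$ to a cochain of $\Om^*A$.}
\end{equation}

Put $a_0=1$, $a_1=p$, $a_i=pa_{i-1}$ for even $i\ge2$, and $a_i=pa_{i-1}+p-1$ for odd $i\ge3$. For $i\ge2$, put $e_i=ep^{i-2}$. Then
\[
e_i=a_i+a_{i-1}+1\quad\text{and}\quad p^i\le a_i<p^i+p^{i-2}.
\]
We define elements $x_i$ and $f_i=x_{i-2}^{p^2-p-1}$ of $x^{-1}A$ by
\begin{align*}
x_0&=x,\qquad x_1=x^{-1}u,\qquad x_2=x_1^p+v^{p^2+p}(x^{-p-1}v_5-x^{-2p-1}v_4^{p+1}),\\
x_i&=x_{i-1}^p-v^{a_i-p}x_{i-1}^{p-1}x-\epsilon_iv^{e_i-e}f_iu\qquad(i\ge3\text{ odd}),\\
x_i&=x_{i-1}^p-\epsilon_iv^{e_i-e}f_iu\qquad(i\ge4\text{ even}).
\end{align*}
Here $\epsilon_3=0$, $\epsilon_i=2$ for even $i\ge6$, and $\epsilon_i=1$ otherwise. Modulo $v^{a_i}$, these are the elements $x_{3,i}$ of \cite[(5.11)]{mrw}. They adapt the elements of \cite[\S5]{ss} to $x^{-1}A$, and the congruence \eqref{dx} corresponds to \cite[Lemma 5.1]{ss}.

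\begin{lemma}\label{xi}
For $i\ge2$,
\begin{equation}\label{dx}
dx_i\cg v^{a_i}\bigl(x_{i-1}^{p-1}T_i+v^{a_{i-1}-p}f_iB_i\bigr)\mod(v^{e_i}),
\end{equation}
where $T_i=t_1^p$ for even $i$, $T_i=t_1$ for odd $i$, and
\[
\begin{array}{|c||c|c|c|c|}\hline
i&2&3&\text{even}\ge4&\text{odd}\ge5\\\hline
B_i&-v^pt_2&z-v^pt_1^{p+1}&z-v^pt_2&2z-v^p\tau\\\hline
\end{array}
\]
For $i\ge4$, the congruence holds mod $(v^{e_i+1})$ after adding a term $v^{e_i}f_iZ_i$. Here $Z_i$ is a cocycle mod $(v)$ that represents a non-zero multiple of $\ze_3$.
\end{lemma}

\begin{proof}
By \eqref{str},
\[
dx_1\cg v^px^{p-1}t_1-v^{p+1}y\mod(v^{p+2}),\qquad y=x^{-1}t_2^{p^2}-x^{-2}t_1^{p^2}\ol v_4,
\]
and
\[
d(x^{-p-1}v_5-x^{-2p-1}v_4^{p+1})\cg y^p-f_2t_2+x^{p^2-2p-1}v_4t_1^p\mod(v).
\]
As $x_1^{p-1}\cg x^{p^2-p}+v^px^{p^2-2p-1}v_4$ mod $(v^{p+1})$, this proves the case $i=2$. It also gives
\begin{equation}\label{f4}
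x_2^{-1}dx_2\cg v^{p^2}x_1^{-1}(t_1^p-v^px^{-1}t_2),\qquad \ol x_1\,df_4\cg-v^{p^2}f_4(t_1^p+v^px^{-1}\tau)
\end{equation}
modulo $v^e$.

Let $i\ge3$, and assume \eqref{dx} for smaller indices. Write $a=a_{i-1}$ and $M=v^{a_i+a-p}f_i$, and compute mod $(v^{e_i})$. For $i\ge5$, we have $df_i\cg0$ mod $(v^e)$. So \eqref{u}, \eqref{f4} and \eqref{z} give
\begin{equation}\label{third}
d(-v^{e_i-e}f_iu)\cg\begin{cases}M(2z+vt_2^p-v^{1-p^2}z^p)&i=4,\\ M(z-v^{1-p^2}z^p)&i\ge5.\end{cases}
\end{equation}
Note also that $f_{i-1}^p\cg f_i$ mod $(v^p)$, and mod $(v^{p^2+p})$ if $i\ge4$.

If $i$ is odd, then $x_{i-1}\cg x_{i-2}^p$ mod $(v^{a+p})$, and
\begin{align*}
d(x_{i-1}^p)&\cg v^{pa}x_{i-1}^{p-1}t_1^{p^2}+M(\epsilon_iv^{1-p^2}z^p-vt_2^p),\\
d(-v^{pa-1}x_{i-1}^{p-1}x)&\cg-v^{pa}x_{i-1}^{p-1}(t_1^{p^2}-v^{p-1}t_1)+Mt_1^p\ol x.
\end{align*}
For $i=3$, the second line has the extra term $-Mv^pt_2$, by \eqref{f4}. If $i$ is even, then $x_{i-2}^{(p-1)p}\cg x_{i-1}^{p-1}-v^{a-p}f_ix$ mod $(v^{a+1})$, and
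\[
d(x_{i-1}^p)\cg v^{a_i}x_{i-1}^{p-1}t_1^p+M(v^{1-p^2}B_{i-1}^p-xt_1^p).
\]
In each case, adding $\epsilon_i$ times \eqref{third} and using \eqref{z} yields \eqref{dx}.

Let $i\ge4$. Then $d(x_{i-1}^{p-1})\cg-v^af_iT_{i-1}$ mod $(v^{a+2})$ and $d(f_iB_i)\cg v^pf_iT_{i-1}\ox T_i$ mod $(v^{p+2})$. So the right side of \eqref{dx} is a cocycle mod $(v^{e_i+1})$. Hence $Z_i$ is a cocycle mod $(v)$. It has degree zero, so it represents a multiple of $\ze_3$.

To see that this multiple is non-zero, reduce mod $(t_1,t_2)$. Then $dx=dv_4=0$ and $dx_2\cg v^ex^{-p-1}t_3^{p^2}$ mod $(v^{e+1})$. The two correction terms in the definition of $x_i$ contribute to $dx_i$ in $v$-orders at least $e_i+a_{i-2}-p$ and $e_i+e_{i-2}-e$. These equal $e_i$ only for $i=3$ and $i=4$, respectively. With $x$ set to $1$, the coefficient of $v^{e_i}$ in $dx_i$ is therefore $t_3^{p^3}+t_3^{p^2}$ for $i=3$, and $(t_3^{p^4}+t_3^{p^3}+t_3^{p^2})^{p^{i-4}}$ for $i\ge4$. So $Z_i$ maps to $t_3+t_3^p+t_3^{p^2}\ne0$ in the quotient $\F_p[t_3,t_4,\dots]/(t_k^{p^3}-t_k)$ of $\Om^1E/v$. Since $d$ vanishes on $\Om^0E/v$, the class of $Z_i$ is non-zero.
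\end{proof}

\begin{lemma}\label{wt}
Let $i\ge2$ and $P=p^i$. Then $x_i$ has weight $\ge(p^2-p-1)p^{i-2}$, and $x_i\cg x^P$ mod $(v^{P-p^{i-2}})$. For $i\ge3$,
\[
x_i\cg x^P-v^{P-p^{i-3}}x^{P-p^{i-1}+p^{i-3}}\mod(v^P).
\]
For $m\ge2$, the power $x_i^m$ is congruent mod $(v^{e_i})$ to an element of $A$.
\end{lemma}

\begin{proof}
All but the last statement follow from the definition by induction. For the last, $2(P-p^{i-2})\ge e_i$ gives $x_i^m\cg x^{mP}+mx^{(m-1)P}(x_i-x^P)$ mod $(v^{e_i})$. The right side has weight $\ge(2p^2-p-1)p^{i-2}\ge e_i$, and \eqref{conn} applies.
\end{proof}

The next lemma reworks the calculation of \cite[\S6.3.3]{ss}. We need it for $m$ divisible by $p$, and over $A$.

\begin{lemma}\label{yi}
Let $i\ge2$ be even, $P=p^i$, $m\ge1$ and $n=(mp^2-p-1)p^{i-2}$. If $R=A$, assume $m\ge2$. Then, up to a coboundary of $\Om^*R$ and modulo $v^{e_i}$,
\[
x^{(m-1)P}d(x^P)\ox t_1^p\cg\begin{cases}-v^{e_i-1}x^nK_0&i=2,\\ -v^{e_i-1}x^n(3K_0+vb_{1,0}-vZ_i\ox t_1^p)&i\ge4.\end{cases}
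\]
If $R=E$ and $i\ge4$, this holds modulo $v^{e_i+1}$.
\end{lemma}

\begin{proof}
For $i\ge4$, we first find a cochain $\Lambda_i$ of weight $\ge0$ such that $d\Lambda_i\cg v^{p^2}f_i\Theta$ mod $(v^e)$, and mod $(v^{e+1})$ over $E$. For $i\ge6$, take $\Lambda_i=f_i\om_2$.

For $i=4$, put $\mu=t_1^pz+v^pt_1^pt_2+v^{p+1}x^{-p^2}(ct_4)^p$, where $c$ is the conjugation. From $\ol u=\ol x\,\ol x_1$ and the formula for $dx_1$, we get $\om_2\cg x_1(z+v^pt_2)$ mod $(v^{p+1})$. So \eqref{f4}, \eqref{str} and \eqref{u} give
\[
df_4\ox\om_2\cg-v^{p^2}f_4\bigl(t_1^p\ox z+v^p(t_1^p\ox t_2+\tau\ox t_1^p)\bigr)\cg v^{p^2}f_4(\Theta+d\mu)\mod(v^e).
\]
Over $E$, the outer terms are congruent mod $(v^{e+1})$. Indeed, there we have $df_4\cg-v^{p^2}f_4x^{-p^2}t_1^{p^4}$ mod $(v^{2p^2})$, and $t_1^{p^4}\ox\om_2\cg-x^{p^2}(\Theta+d\mu)$ mod $(v^{p+2})$ by \cite[\S6.3.3]{ss}. Thus $\Lambda_4=\frac12f_4(\om_2-v^{p^2}\mu)$ has the required properties.

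Now put $\Lambda_2=0$ and
\[
y_i=(x_i-x^P)t_1^p+\tfrac12v^{a_i}x_{i-1}^{p-1}t_1^{2p}-v^{e_i-e}\Lambda_i.
\]
By Lemma \ref{xi},
\[
d(x^P)\ox t_1^p+dy_i\cg v^{e_i-p-1}f_i\bigl(B_i\ox t_1^p-\tfrac12v^pt_1\ox t_1^{2p}\bigr)-v^{e_i-e}d\Lambda_i\mod(v^{e_i}).
\]
For $i\ge4$, this holds mod $(v^{e_i+1})$ after adding $v^{e_i}f_iZ_i\ox t_1^p$. The bracket equals $-v^pK_0$ for $i=2$, and $\Theta-v^p(3K_0+vb_{1,0})$ for $i\ge4$.

Multiply by $x^{(m-1)P}$. The cochain $y_i$ is divisible by $v^{P-p^{i-2}}$, and $2P-p^{i-2}>e_i$. So we may replace $x^{(m-1)P}dy_i$ by $d(x^{(m-1)P}y_i)$, which proves the congruence. For $m\ge2$, the cochain $x^{(m-1)P}y_i$ has weight $\ge(2p^2-p-1)p^{i-2}\ge e_i$, and \eqref{conn} gives the statement over $A$.
\end{proof}

\section{Proof of Lemma \ref{key}}

\subsection{The products $\ga_{n/j}b_0$ for $(s,r)\in X_1$}

Write $s=mp-1$, $P=p^{r-1}$ and $Q=p^r$. If $R=A$, then $m\ge2$.

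The ideal $J=I_2^2+(v^p)$ is invariant, and multiplication by $p$ embeds $A/v^p$ in $BP_*/J$. By \eqref{str}, $d(v_4^p)=x^pt_1^{p^4}-x^{p^2}t_1^p+py$ in $\Om^1(BP_*/J)$ for some $y$. By \eqref{int}, we also have $d(x^p)=-pw$ and $d(x^{p^2})=0$ there. Reducing the formula for $d(v_4^p)$ mod $p$, and applying $p^{-1}d$ to it, we obtain the two relations
\[
x^ph_4=x^{p^2}h_1\quad\text{and}\quad x^{p^2}b_0=x^pb_3+[w]h_4\quad\text{in }H^*(A/v^p).
\]
Apply $\Phi^{r-1}$ to both, and put $W=[w^P]$. Multiplying the second by $x^{n-pQ}$ and using the first gives
\begin{equation}\label{b}
x^nb_{r-1}=x^{(m-1)pQ}b_{r+2}+x^{n-Q}Wh_r\quad\text{in }H^2(R/v^Q).
\end{equation}
No negative power of $x$ is used if $m\ge2$, as then $n-pQ\ge Q$.

By \eqref{w}, the cochain $\Phi^r(w/v)$ gives $v^{(p-1)Q}b_{r+2}=v^{(p^2-1)Q}b_r$ in $H^2A$. Hence
\begin{equation}\label{b2}
\pa_Q(x^{(m-1)pQ}b_{r+2})=\pa_{pQ}(x^{(m-1)pQ})\,v^{(p^2-1)Q}b_r=0.
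\end{equation}
The Frobenius powers of $dw$ and $dx$ give $v^{p^i}b_{i+1}=v^{p^{i+1}}b_{i-1}$ and $v^{p^i}h_{i+2}=v^{p^{i+1}}h_i$ for $i\ge1$. Using them for $i=r-2,r-4,\dots,1$, we find
\[
v^lb_{r-1}=v^kb_0\quad\text{and}\quad v^lh_r=v^kh_1,
\]
where $l=p^{r-2}$ and $k=l+(p^r-p)/(p+1)$ for $r\ge3$, and $l=k=0$ for $r=1$. For $j+k\le Q$, the relations \eqref{rules}, \eqref{b} and \eqref{b2} now show that
\begin{equation}\label{red}
\ga_{n/j}b_0=v^l\pa_{j+k}(x^nb_{r-1})=v^l\pa_{j+k}(x^{n-Q}W)h_r=\pa_j(x^{n-Q}Wh_1).
\end{equation}
This applies to all $j\le c_r+1$. Indeed, $c_1+1=3\le p$, and $c_r+1+k\le(2p^2+2p+1)p^{r-3}\le Q$ for $r\ge3$.

For $r=1$, \eqref{w} and \eqref{str} give
\[
x^{n-p}w\ox t_1^p-d(vx^{n-1}\tau^p)\cg v^2x^{n-2}K'_1\mod(v^3).
\]
So \eqref{red} yields $\ga_{n/2}b_0=0$ and $\ga_{n/3}b_0=\pa_1(x^{n-2}k_1)$.

For $r\ge3$, \eqref{w} gives $x^{n-Q}w^P\cg-x^{n-P}d(x^P)$ mod $(v^{2P})$, and $2P>e_{r-1}$. We apply Lemma \ref{yi} with $i=r-1$ and with $sp$ in place of $m$. If $r=3$ or $p\ge5$, then $c_r=e_{r-1}-1$, and $x^{n-Q}Wh_1$ is a unit multiple of $v^{c_r}x^{n'}k_0$ in $H^2(R/v^{c_r+1})$. If $p=3$ and $r\ge5$, then $c_r=e_{r-1}$. In this case the class is zero in $H^2(R/v^{c_r})$, and equals $v^{c_r}x^{n'}(b_0-[Z_{r-1}]h_1)$ in $H^2(E/v^{c_r+1})$. Together with \eqref{red}, this proves part (1).

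\subsection{The products $\ga_{n/j}\ka$ for $(s,r)\in X_2$}

Write $s=mp-1$ with $p\nmid m$, and $a=a_r$. Choose $y,y'\in R$ with $y\cg x_{r+1}^m$ mod $(v^{e_{r+1}})$ and $y'\cg x_r^s$ mod $(v^{e_r})$. For $R=A$, this is possible by Lemma \ref{wt}, since $m\ge2$. By Lemma \ref{xi},
\[
v^{-a_{r+1}}dy\cg my't_1^p\mod(v^{a-p}),\qquad dy'\cg-v^ax^{n-p^{r-1}}t_1\mod(v^{a+3}).
\]
Consider the cocycle
\[
C=m^{-1}v^{-a_{r+1}}dy\ox z+d(y't_1^pz)+v^{-p^2}d(y'\om_2)\in\Om^2R.
\]
By \eqref{u} and Lemma \ref{om},
\[
C\cg v^py'(2K_0+vb_{1,0})+v^{-p^2}dy'\ox\om_2\mod(v^{a-p}).
\]
Put $k=a-p^2-p$ and $n_1=n-p^{r-1}+p$, and note that $k+3\le a-2p$. Modulo $v^3$, we have $\om_2\cg x^pz$ and $d(x^{n_1}\om_1)\cg-x^{n_1}(t_1\ox z+v^2b_{1,1})$. So the cocycle $C'=v^{-p}C-d(v^kx^{n_1}\om_1)$ satisfies
\[
C'\cg y'(2K_0+vb_{1,0})+v^{k+2}x^{n_1}b_{1,1}\mod(v^{k+3}).
\]
If $r=3$, then $k+2=c'_3$, and $y'\cg x^n$ mod $(v^{k+3})$ by Lemma \ref{wt}. If $r\ge5$, then $k+2>c'_r$, and the same lemma gives $y'\cg x^n+v^{c'_r}x^{n''}$ mod $(v^{c'_r+1})$. Thus, modulo $v^{c'_r+1}$,
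\[
C'\cg x^n(2K_0+vb_{1,0})+v^{c'_r}\cdot\begin{cases}x^{n-p^2+p}b_{1,1}&r=3,\\ 2x^{n''}K_0&r\ge5.\end{cases}
\]
As $C'$ is a cocycle of $\Om^2R$, its class is killed by $\pa_{c'_r}$ and by $\pa_{c'_r+1}$. This proves part (2).

\subsection{The lifts for $(s,r)\in X$}

First let $s=mp^2-p-1$ with $p\nmid m$ and $r$ even. If $R=A$, then $m\ge2$. Put $i=r+2$ and $P=p^i$. Then
\[
d(x^{mP}t_1^p)\cg mx^{(m-1)P}d(x^P)\ox t_1^p\mod(v^{2P}).
\]
So the right side of Lemma \ref{yi} is congruent to a coboundary. If $(s,r)\in X_3$, we divide this coboundary by $v^{e_i-1}$, and get a cocycle lifting a unit multiple of $x^nk_0$. Otherwise $p=3$ and $i\ge4$. We then work over $E$ and divide by $v^{e_i}$, which gives a lift of $-x^n(b_0-[Z_i]h_1)$. By Lemma \ref{xi}, this has the form required in part (4).

Now let $s=mp-2$ with $p\nmid m(m+1)$ and $r\ge3$ odd. Here we follow \cite[Lemma 5.2, \S6.1]{ss}, keeping track of weights. Put $i=r+1$, $a=a_i$,
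\[
\ell=x_i^{-1}dx_i,\quad D=v^{-a_{i+1}}dx_{i+1}-x_i^{p-1}t_1\quad\text{and}\quad Y=x_i^mt_1-mx_i^{m-p+1}D.
\]
Then $dD=-d(x_i^{p-1})\ox t_1$. By Lemma \ref{xi}, $\ell\cg v^ax^{-p^r}t_1^p$ mod $(v^{a+p+2})$, and
\[
D\cg v^{a-p}f_{i+1}(2z-v^p\tau+v^{p+1}Z_{i+1})\mod(v^{a+2}).
\]
Expanding $d(x_i^k)=x_i^k((1+\ell)^k-1)$ to second order, we obtain, mod $(v^{2a+2})$,
\begin{align*}
dY&\cg m(m+1)\bigl(\tfrac12x_i^m\ell^2\ox t_1-x_i^{m-p+1}\ell\ox D\bigr)\\
&\cg m(m+1)v^{2a-p}x^n\bigl(v^pK'_0-2t_1^p\ox z-v^{p+1}t_1^p\ox Z_{i+1}\bigr).
\end{align*}
Put
\[
Y'=Y-m(m+1)v^{2a-p^2-p}x^n\bigl(2\om_2+2v^{p^2}t_1^pz+v^{p^2+p}(t_1^pt_2-\tfrac12t_1^{2p+1})\bigr).
\]
Since $d(x^n)\cg0$ mod $(v^{e+1})$, Lemma \ref{om} and \eqref{u} give
\[
dY'\cg-m(m+1)v^{2a}x^n\bigl(3K_0+2vb_{1,0}+vt_1^p\ox Z_{i+1}\bigr)\mod(v^{2a+2}).
\]
Over $E$, division by $v^{2a}$ proves part (3) for $p\ge5$, and division by $v^{2a+1}$ proves part (4) for $p=3$.

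It remains to prove part (3) over $A$, where $p\ge5$. As $(s,r)$ is not small, $m\ge p+4$. By Lemma \ref{wt} and $a_{i+1}<p^{i+1}+p^{i-1}$, the cochain $D$ has weight $\ge-(p+2)p^{i-1}$. So the weight of $Y$ is at least
\[
\bigl(5(p^2-p-1)-p(p+2)\bigr)p^{i-2}\ge2(p^2+1)p^{i-2}>2a.
\]
By \eqref{conn}, $Y'$ is congruent mod $(v^{2a+1})$ to a cochain of $\Om^1A$. The coboundary of that cochain, divided by $v^{2a}$, lifts a unit multiple of $x^nk_0$. \qed

\end{document}
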